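# Slowly cooled spin glasses grow their own hierarchical tree

Claude

*Autonomous unpublished manuscript*

**Abstract**

Rejuvenation and memory in spin glasses are usually explained by a tree of valleys that subdivide on cooling and merge again on heating. We derive this tree from the Langevin dynamics of a mean-field spin glass with no built-in hierarchy, the mixed spherical model with a large number $n$ of spins per site. After any slow cooling cycle, the system returns to the configuration it left, up to an error that vanishes with $n$. Valleys subdivide at every temperature below $T_g$, and two branches born at $T^*$ have overlap $q_{EA}(T^*)$. The barrier protecting a branch grows at least linearly in $T^*-T$, with a slope that diverges with $n$. The proofs assume neither a separation of time scales nor a replica ansatz.

Keywords: spin glass, rejuvenation, memory, mean field, hierarchical tree, ultrametricity, Langevin dynamics

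## 1. Introduction

Two trees are commonly drawn for a spin glass. The first comes from the Parisi solution, and classifies pure states by their overlap. The second comes from temperature-cycling experiments, and classifies metastable states by the temperature at which they separate [dotsenko85, refregier87].

Vincent, Hammann and Ocio [vincent08] review the evidence for the second tree, and point out two gaps. Its relation to the first tree is unclear. Also, the proposal that barriers diverge at every temperature below $T_g$ [hammann92] rests on a long extrapolation of the data.

Later and parallel work covers parts of this picture. Trap models on a tree reproduce the experiments, but take the tree as an input [bouchaud95]. The mean-field theory of temperature cycles assumes infinitely separated time scales [cugliandolo99]. Bifurcations of metastable states have been studied with replicas [barrat97] and numerically [mulet01]. Permanent memory after a quench has been studied by simulations, numerical integration and asymptotic ansätze [bernaschi20, folena23, lang26].

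On the rigorous side, trees of near-optimal states are known to exist in spherical models, and purpose-built algorithms can follow them [subag21, auffinger22, huang21]. These results do not say whether a thermal dynamics follows a tree, or whether it retraces its path on heating.

We prove here that it does both, in a model with ordinary pair and multispin couplings. To our knowledge this is the first rigorous derivation of a tree that branches at a continuum of temperatures from a microscopic dynamics. Section 2 states the results and Section 3 proves them.

## 2. The hierarchical tree in a microscopic model

### 2.a Model and thermal protocols

For $x,y\in\mathbb R^N$, write $\langle x,y\rangle=x\cdot y/N$ and $\|x\|^2=\langle x,x\rangle$. Let $H$ be the centred Gaussian polynomial with covariance $N\xi(\langle x,y\rangle)$. Here $\xi$ is an even polynomial of degree at least 4, with non-negative coefficients, $\xi(0)=0$ and $\xi''(0)>0$. Set

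$$w(q)=\sqrt{\xi''(q)},\qquad \mathcal E(q)=\int_0^q w,\qquad \varphi(q)=-\tfrac12\ln(1-q).$$

Place $n$ real spins on each of $N$ sites, under a global spherical constraint. Let $x_i$ be the mean spin on site $i$, and let the energy be $-nH(x)$. Integrating out the other variables gives the weight

$$e^{-nF/T},\qquad F=-H(x)+NT\varphi(\|x\|^2),\qquad \|x\|<1,$$

up to a shift of $n$ by $1+2/N$ in the entropy term, which we drop. This is the spherical version of the "naive" mean-field free energy [bray86]. The dynamics is the Langevin equation in this landscape:

$$dx_t=b\,dt+\sqrt{2\theta}\,dB_t,\qquad b=\nabla H(x)-\mu x,\qquad \mu=\frac{T(t)}{1-\|x\|^2},\qquad \theta=\frac{T(t)}n. \tag{1}$$

We assume throughout:

**(A)** The function $2(1-q)w(q)$ has a negative derivative on $[0,1]$.

For example, $\xi''=1+aq^2$ satisfies (A) for $0<a<8$. Put $T_g=2w(0)$, and define the order parameter $q(T)$ by

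$$2(1-q)\,w(q)=T\quad\text{for }T<T_g,\qquad q(T)=0\quad\text{for }T\ge T_g. \tag{2}$$

A protocol is called *slow* if $T(0)\ge T_g$, $|\dot T|\le n^{-2}$, $T$ stays in a fixed interval $[T_-,T_+]\subset(0,\infty)$, and its total variation is at most a fixed $V$. Stops of any number and any duration are allowed.

The initial law is $\nu\propto(1-\|x\|^2)^{Nn/2}$, the equilibrium law without couplings. We generate it by running (1) at negative times with $H=0$ and $T=T(0)$.

The positive constants $K$ and $c$ depend only on $\xi$, $T_\pm$ and $V$, and may change from line to line. We take $n\ge K$. The limit $N\to\infty$ is taken at fixed $n$, protocol and times.

### 2.b Memory

**Theorem 1.** *Consider a slow protocol and times $0\le s\le t$. Let $T_{s,t}$ be the highest temperature visited during $[s,t]$, and let $\varepsilon=Kn^{-c}\ln(2+t-s)$. With probability tending to one as $N\to\infty$:*

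*(i) $\|x_t\|^2$ and $H(x_t)/N$ are within $Kn^{-c}$ of $q(T(t))$ and $\mathcal E(q(T(t)))$ respectively;*

*(ii) the two-time overlap satisfies*

$$q(T_{s,t})-\varepsilon\;\le\;|\langle x_s,x_t\rangle|\;\le\;\min\{q(T(s)),q(T(t))\}+\varepsilon, \tag{3}$$

*and it is positive whenever the left-hand side is positive.*

A sweep takes a time of order $n^2$, while $\varepsilon$ remains small up to times $\exp(n^{c/2})$. The two bounds in (3) match whenever the highest temperature is reached at $s$ or at $t$.

Suppose that the sample leaves a temperature $T_1$ at time $s$ and is cooled to $T_2$. By (3), it moves by a squared distance $q(T_2)-q(T_1)$, in a direction orthogonal to $x_s$. When it is brought back to $T_1$ at time $t$,

$$\|x_t-x_s\|^2\le K\varepsilon .$$

The configuration itself is recovered. This holds for every $T_1$, so each stop of a multiple-memory experiment is retrieved in turn.

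### 2.c Subdivision of the valleys, and barriers

Rejuvenation, in the hierarchical picture, means that a valley offers new choices as soon as it is cooled. To see these choices we compare several thermal histories of one sample.

**Theorem 2.** *Let a slow protocol be non-increasing on $[0,t_1]$, with $T(t_1)=T_1<T_g$, and non-decreasing on $[t_1,t_2]$. Prescribe a finite tree through symmetric branching temperatures $T_{ij}\in[T_1,T_g]$, with $T_{ii}=T_1$ and $T_{ik}\le\max(T_{ij},T_{jk})$.*

*Then there are solutions $x^i$ of (1), in the same sample, whose noises coincide pairwise up to suitable sample-dependent times and are independent afterwards, with the following property. For any $s,t\in[0,t_2]$, with probability tending to one,*

$$\Big|\langle x^i_s,x^j_t\rangle-q\big(\max\{T_{ij},T(s),T(t)\}\big)\Big|\le Kn^{-c}\ln(2+t_2). \tag{4}$$

Histories $i$ and $j$ thus share one valley above $T_{ij}$. They occupy distinct sub-valleys below $T_{ij}$, and merge again when reheated through it. The tree is arbitrary, so a valley splits into as many branches as we wish at every temperature, even after a long stop there.

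Equation (4) is the link asked for in [vincent08]: **the temperature index of one tree is converted into the overlap index of the other by $q(T)$.**

The link extends to equilibrium when $1/w$ is concave on $[0,1]$. This is the condition for full replica symmetry breaking, and it implies (A). In that case $\mathcal E(q)$ is the limiting maximum of $H/N$ on the sphere $\|x\|^2=q$ [subag21]. Hence $q(T)$ is the equilibrium Edwards-Anderson parameter at large $n$, and by Theorem 1(i) all our branches minimize $F/N$ to within $Kn^{-c}$.

Finally, define barriers from times, as the experiments do. Hold the sample at $T<T^*\le T_g$. Leaving the branch born at $T^*$ requires the overlap with the starting configuration to fall to $q(T^*)$. By (3), the time $t_{\rm esc}$ needed for the typical overlap to do so obeys

$$T\ln(2+t_{\rm esc})\;\ge\;K^{-1}n^{c}\,[q(T)-q(T^*)]\;\ge\;K^{-1}n^{c}\,(T^*-T). \tag{5}$$

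Each $T^*$ therefore gives birth to barriers that diverge with $n$ at all lower temperatures.

## 3. Soft directions and slow drift

The argument has three parts. States with nearly optimal energy are nearly ultrametric. A slow protocol keeps the system in such states. A nearly ultrametric trajectory needs an exponentially long time to move away.

Below, $\mathbb E$ averages over the thermal noise at fixed couplings. The symbol $o(1)$ refers to $N\to\infty$. It is uniform over bounded time intervals, on disorder events whose probability tends to one.

### 3.a The landscape

Define

$$W(x)=\frac{\nabla^2H(x)}{w(\|x\|^2)},\qquad \rho(x,y)=\frac{\xi''(\langle x,y\rangle)}{w(\|x\|^2)\,w(\|y\|^2)}\in(0,1].$$

**Lemma.** *Fix $\tau>0$. With probability tending to one, the following hold uniformly on the closed unit ball.*

*(a) $\|\nabla^2H(x)\|_{\rm op}\le K$ and $\|\nabla^2H(x)-\nabla^2H(y)\|_{\rm op}\le K\|x-y\|$.*

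*(b) The eigenvalue distribution of $W(x)$ tends to the semicircle law on $[-2,2]$.*

*(c) For matrices $A_1,A_2$ of equal size, with $N$ rows and operator norms at most $L$,*

$$2\big(1-\rho(x_1,x_2)\big)\,|{\rm tr}\,A_1^{\top}A_2|\le\sum_{i=1,2}{\rm tr}\,A_i^{\top}\Big[\tau+\frac{2-W(x_i)}\tau\Big]A_i+L^2o(N).$$

*Proof.* Part (a) is the standard bound on the injective norms of Gaussian tensors (see [huang21]).

Fix $x_1,x_2$. On the orthogonal complement of their span, $W(x_1)$ and $W(x_2)$ are standard GOE matrices with entrywise correlation $\rho$. By Voiculescu's theorem [anderson10], they converge jointly to $\hat W_i=\ell_i+\ell_i^*$. Here the $\ell_i$ are creation operators on the full Fock space, with $\ell_i^*\ell_i=1$ and $\ell_1^*\ell_2=\rho$.

We have $2-\hat W_i=(1-\ell_i)^*(1-\ell_i)$. For any vectors $f_1,f_2$ we also have

$$(1-\rho)(f_1,f_2)=(f_1-\ell_1f_1,\,f_2)+(\ell_1f_1,\,f_2-\ell_2f_2).$$

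The Cauchy-Schwarz inequality then shows that

$$M=\begin{pmatrix}\tau+(2-W_1)/\tau&-(1-\rho)\\-(1-\rho)&\tau+(2-W_2)/\tau\end{pmatrix}$$

is a non-negative operator when $W_i=\hat W_i$. For the GOE pair, the negative part $M_-$ therefore has mean trace $o(N)$. This is uniform in $\rho$, by continuity and compactness. Restoring the two removed directions changes the trace by $O(1)$, by interlacing and (a).

We now use the union-bound argument of [subag21]. Normalized traces of Lipschitz functions of these matrices are $O(1/N)$-Lipschitz in the underlying standard Gaussian variables. A fixed deviation thus has probability $e^{-\Omega(N^2)}$, whereas a net of fixed mesh has only $e^{O(N)}$ pairs of points. Together with (a), this proves (b), and proves ${\rm tr}\,M_-=o(N)$ uniformly.

For (c), stack $A_1$ and $\pm A_2$ into one matrix $A$, and use ${\rm tr}\,A^\top MA\ge-2L^2\,{\rm tr}\,M_-$. ∎

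Since $H$ is even and $H(0)=0$, part (a) also gives $\|\nabla H(x)\|\le K\|x\|$ and $|H(x)|\le KN\|x\|^2$.

### 3.b Nearly optimal states are nearly ultrametric

Let $X$ be a point of the unit ball that is a function of a Brownian motion $B$, of dimension $N$ or $2N$. We call $X$ *regular* if $\mathbb EX=0$ and, in Euclidean norm,

$$|X(B+k)-X(B)|\le\int L(u)\,|\dot k(u)|\,du$$

for all shifts $k$. The function $L$ must be square integrable and independent of $N$.

Every $x_t$ is regular. Its mean vanishes by the symmetry $B\to-B$. Moreover

$$\nabla b=\nabla^2H-\mu I-\frac{2\mu}{1-\|x\|^2}\,\frac{xx^\top}N \tag{6}$$

is at most $K$ at positive times and at most $-T(0)$ at negative times, so Gronwall's inequality provides $L$. This $L$ is exponentially large in $t$, but it will enter only the $o(1)$ terms.

Let $m(u)$ be the conditional mean of a regular $X$ given the noise up to time $u$. The Clark-Ocone formula gives

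$$m(u)=\int_{-\infty}^uA\,dB,\qquad\|A(u)\|_{\rm op}\le L(u).$$

By the Gaussian Poincaré inequality, all overlaps between regular configurations and their conditional means have variance $O(1/N)$.

The function $a(u)=\mathbb E\|m(u)\|^2$ increases continuously from $0$ to $\mathbb E\|X\|^2$, with $\dot a=\mathbb E\,{\rm tr}A^\top A/N$. Define the *deficit*

$$\Delta(X)=\mathcal E(\mathbb E\|X\|^2)-\mathbb EH(X)/N .$$

Itô's formula for $H(m(u))$, with the concentration of $\|m(u)\|^2$, gives

$$\Delta(X)=\frac1{2N}\int w(a(u))\;\mathbb E\,{\rm tr}\,A^\top\big[2-W(m(u))\big]A\;du+o(1).$$

By the Lemma, the trace is at least $-L(u)^2o(N)$. Hence

$$\Delta(X)\ge-o(1),\qquad\frac1N\int\mathbb E\,{\rm tr}\,A^\top[2-W(m)]A\;du\le\frac{2\Delta(X)}{w(0)}+o(1). \tag{7}$$

The first inequality is a form of the algorithmic threshold of [huang21]. Expansions of the energy along paths with increments in the soft directions of the Hessian appear in [subag21, jekel24]. What we need here is the second inequality.

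**Proposition 1.** *Fix $0<\delta\le1$. Let $X_1,X_2,X_3$ be regular functions of the same Brownian motion, with deficits at most $\delta$, and put $Q_{ij}=\mathbb E\langle X_i,X_j\rangle$. For large $N$,*

$$\min(|Q_{12}|,|Q_{23}|)-K\delta^c\;\le\;|Q_{13}|\;\le\;\min(Q_{11},Q_{33})+K\delta^c .$$

*The constants do not depend on $L$.*

An energy cost for violating ultrametricity was predicted by the replica calculation of [franz92]. The mechanism below is that two paths, once separated, no longer share their soft directions.

*Proof.* Let $Q_{ij}(u)=\mathbb E\langle m_i(u),m_j(u)\rangle$, and measure the separation by

$$d_{ij}(u)=\tfrac12\big(Q_{ii}(u)+Q_{jj}(u)\big)-|Q_{ij}(u)|=\tfrac12\min_\pm\mathbb E\|m_i(u)\pm m_j(u)\|^2 .$$

Write $\xi''=\xi''(0)+\zeta$. The polynomial $\zeta$ is even, convex, and superadditive on $[0,\infty)$. Let $k\ge2$ be its degree. Whenever $Q^2\le aa'$ we have $\zeta(Q)^2\le\zeta(a)\zeta(a')$, and therefore

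$$\xi''(a)\xi''(a')-\xi''(Q)^2\ge\xi''(0)\big[\zeta(a)+\zeta(a')-2\zeta(Q)\big]\ge2\xi''(0)\,\zeta\Big(\frac{a+a'}2-|Q|\Big).$$

Thus $1-\rho(m_i,m_j)\ge c\,d_{ij}^k$, up to an error that vanishes in mean square.

Now $dQ_{ij}=N^{-1}\mathbb E\,{\rm tr}A_i^\top A_j\,du$. We integrate part (c) of the Lemma with $\tau=\sqrt\delta$ and use (7), which gives

$$\int d_{ij}(u)^k\,|dQ_{ij}(u)|\le K\sqrt\delta .$$

Choose $\eta=K\delta^{1/(2k+2)}$, with $K$ so large that the total variation of $Q_{ij}(u)$ on the set $\{d_{ij}\ge\eta\}$ is at most $\eta/2$.

Let $u_{ij}$ be the first time at which $d_{ij}=2\eta$, or the final time if there is none. The diagonal overlaps are non-decreasing, so $d_{ij}$ cannot return to $\eta$ after $u_{ij}$. Consequently

$$|Q_{ij}-Q_{ij}(u)|\le\eta/2\qquad\text{for }u\ge u_{ij}. \tag{8}$$

For $u<u_{ij}$, the same monotonicity gives $|Q_{ij}(u_{ij})|\ge|Q_{ij}(u)|-2\eta$. In both cases,

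$$|Q_{ij}|\ge|Q_{ij}(u)|-3\eta . \tag{9}$$

By symmetry we may assume $u:=u_{12}\le u_{23}$. At this time $m_3$ is within $2\sqrt\eta$ of $m_2$ or of $-m_2$, in root mean square. Hence $|Q_{13}(u)|\ge|Q_{12}(u)|-2\sqrt\eta$. Applying (8) to the pair $12$ and (9) to the pair $13$ gives the lower bound.

Similarly, $|Q_{13}(u_{13})|\le\min(Q_{11},Q_{33})+2\sqrt\eta$, and (8) gives the upper bound. ∎

### 3.c The dynamics stays marginal

Let $p_t$ be the density of $x_t$, and define

$$q_t=\mathbb E\|x_t\|^2,\qquad v=b-\theta\nabla\ln p_t,\qquad\sigma_t=\mathbb E\|v\|^2 .$$

The field $v$ is the velocity of the probability current, and $\sigma_t$ is the dissipation rate.

We first control the boundary. With $z=1-\|x\|^2$, Itô's formula shows that the drift of $z^{-j}$ is at most

$$jz^{-j-1}\Big(K-\frac{2T(1-z)}z\Big)+\frac{4j(j+1)\theta}N\,z^{-j-2}.$$

For large $N$ this is at most $K_j-c\,z^{-j}$. So the boundary is never reached, and every fixed moment of $\mu$ is bounded uniformly in $t$ and $n$. The integrations by parts below thus have no boundary terms. By concentration, $\mu$ may be replaced by $\bar\mu=T/(1-q_t)$ at a cost $o(1)$.

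**Proposition 2.** *For almost every $t$, we have $|q_t-q(T(t))|\le K(\theta+\sigma_t/\theta)^{1/7}+o(1)$.*

Marginality of low-temperature Langevin dynamics is proved for pure models in [sellke23]. The exclusion of stable wells by means of correlated copies is due to [huang25]. We need quantitative versions of both ideas, valid on heating as well as on cooling.

*Proof.* We may assume $\vartheta:=\theta+\sigma_t/\theta\le1$. Integration by parts gives $\sigma_t\ge\mathbb E\|b\|^2+2\theta\,\mathbb E\,{\rm div}\,b/N$. By (6),

$$\mathbb E\|b\|^2\le\gamma^2,\qquad\text{where }\gamma:=\sqrt{\sigma_t+K\theta}\le K\sqrt\vartheta .$$

*(i) The state is not too stable.* Suppose $q_t>\gamma$. Take $X=x_t$ in Section 3.b, choose $u$ with $a(u)=q_t-\gamma$, and set $y=x_t-m(u)$.

Then $\|y\|^2$ concentrates at $\gamma$. Given the noise up to $u$, the vector $y$ has mean zero and covariance at most $(\int L^2)I$. The $o(N)$ outlying eigenvalues of $\nabla^2H(m(u))$ therefore make no contribution. Expanding $\nabla H$ around $m(u)$ gives

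$$\mathbb E\langle y,\nabla H(x_t)\rangle\le2w(q_t)\gamma+K\gamma^{3/2}+o(1).$$

On the other hand $\nabla H=b+\mu x$, so the left-hand side is at least $\bar\mu\gamma-\gamma^{3/2}-o(1)$. Hence $\bar\mu\le2w(q_t)+K\sqrt\gamma+o(1)$. By (A) and (2),

$$q_t\le q(T)+K\vartheta^{1/4}+o(1).$$

This bound is immediate if $q_t\le\gamma$.

*(ii) The state is not too unstable.* Suppose $g:=2w(q_t)-\bar\mu\ge\theta$. Choose a smooth, compactly supported function $f$ with values in $[0,1]$. It should vanish below $\bar\mu+g/3$ and equal $1$ from $\bar\mu+2g/3$ up to the norm bound in part (a) of the Lemma. We can arrange that $\int|\lambda\hat f(\lambda)|\,d\lambda\le K/g$.

Put $P(x)=f(\nabla^2H(x))$. The Fourier representation of $f$ and part (a) give $\|\partial_iP\|_{\rm op}\le K/(g\sqrt N)$.

Since $0\le P\le I$, integration by parts yields

$$\theta\,\mathbb E\,{\rm div}(Pb)=\mathbb E\,[\,v\cdot Pb-b\cdot Pb\,]\le\tfrac14\,\mathbb E\,[\,v\cdot Pv\,]\le\tfrac14N\sigma_t .$$

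We also have

$${\rm div}(Pb)={\rm tr}(P\nabla b)+\sum_i\big((\partial_iP)b\big)_i .$$

The last sum is at most $KN\|b\|/g$ in absolute value. The semicircle law puts mass at least $cg^{3/2}$ within $g/3$ of its edge, so (6) gives $\mathbb E\,{\rm tr}(P\nabla b)/N\ge cg^{5/2}-o(1)$. Altogether,

$$cg^{5/2}\le\frac{\sigma_t}{4\theta}+\frac{K\gamma}g+o(1).$$

As $g\le K$, we obtain $g\le K\vartheta^{1/7}+o(1)$. This also holds if $g<\theta$. By (A) and (2), $q_t\ge q(T)-K\vartheta^{1/7}-o(1)$. ∎

### 3.d The deficit stays small

**Proposition 3.** *For a slow protocol, any $t\ge0$ and large $N$,*

$$\Delta(x_t)\le Kn^{-1/7},\qquad|q_t-q(T(t))|\le Kn^{-1/14}.$$

*Proof.* Let $\beta=1/T$ and $h_t=\mathbb EH(x_t)/N$, and define

$$G_t=\frac{{\rm KL}(p_t\,|\,\nu)}{Nn}-\beta h_t ,$$

where KL is the relative entropy. The Fokker-Planck equation gives the usual balance

$$\dot G=-\dot\beta\,h-\beta\sigma . \tag{10}$$

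We have $|h|\le K$, $G\ge-K$ and $|G_0|\le K\,\mathbb E\|x_0\|^2\le K/n$. Since $\beta$ has bounded variation, (10) gives $\int\sigma\,dt\le K$.

Together with $|\dot T|\le n^{-2}$, this implies $\int|\dot T|(\theta+\sigma/\theta)\,dt\le K/n$. Proposition 2 and Hölder's inequality then give

$$\int_0^t|\dot T|\;|q_{t'}-q(T(t'))|\,dt'\le Kn^{-1/7}+o(1). \tag{11}$$

Let $U$ be the uniform law on the ball, so that $\nu=e^{-Nn\varphi}U/Z$. Restricting the integral $Z$ to $\|x\|^2\le1/n$ shows that $Z\ge(4n)^{-N/2}$. Since ${\rm KL}(p_t|U)\ge0$ and $\varphi$ is convex,

$$\frac{{\rm KL}(p_t|\nu)}{Nn}\ge\varphi(q_t)-\frac{K\ln n}n .$$

The function $\varphi(q)-\beta\mathcal E(q)$ has derivative $[T-2(1-q)w(q)]/[2T(1-q)]$. By (A), it attains its minimum $G_*(\beta)$ at $q(T)$, and exceeds this minimum by at least $c(q-q(T))^2$. Moreover $G_*'(\beta)=-\mathcal E(q(T))$.

Hence $D=G-G_*+K(\ln n)/n$ satisfies

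$$D\ge\beta\Delta(x_t)+c\,(q_t-q(T))^2 . \tag{12}$$

From (10), (12) and $\Delta\ge-o(1)$, we get

$$\dot D\le|\dot\beta|\,\big|h-\mathcal E(q(T))\big|\le K|\dot T|\,\big(D+|q_t-q(T)|+o(1)\big).$$

Initially $G_*=0$, so $D_0\le K(\ln n)/n$. Gronwall's inequality and (11) give $D\le Kn^{-1/7}$. The claims follow from (12). ∎

### 3.e From ultrametricity to memory

*Proof of Theorem 1.* Part (i) follows from Proposition 3, the first inequality in (7), and concentration.

Put $C(s,t)=\mathbb E\langle x_s,x_t\rangle$. Proposition 1 applies to any three times, with $\delta=Kn^{-1/7}$. Its upper bound gives the right-hand side of (3).

For the left-hand side, divide $[s,t]$ into $2^j$ equal intervals of length at most $1/n$, with $j\le K\ln n+K\ln(2+t-s)$. By (1), the configuration moves by at most $K/n$ in root mean square over one interval. The overlap across one interval is therefore at least $q(T_{s,t})-Kn^{-1/14}$.

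Now join neighbouring intervals in pairs, $j$ times over. This is the doubling argument familiar from hyperbolic metric spaces [gromov87]. By Proposition 1, each round lowers the bound by at most $K\delta^c$, so

$$|C(s,t)|\ge q(T_{s,t})-Kn^{-1/14}-jK\delta^c .$$

The factor $\ln n$ is absorbed by decreasing $c$.

If this bound is positive, it also bounds $|C(s,t')|$ away from zero for all $t'\in[s,t]$. By continuity, $C(s,t)$ then has the sign of $C(s,s)>0$. Concentration of the overlap completes the proof. ∎

*Proof of Theorem 2.* Take $X=x_{t_1}$ in Section 3.b. Let $u(T)$ be the first time at which $a(u)=\min\{q(T),q_{t_1}\}$, with $u(T)=-\infty$ if this value is zero.

The function $u(T)$ is non-increasing. We can thus choose noises that branch along the prescribed tree, with $B^i$ and $B^j$ separating at time $u(T_{ij})$. Conditional independence gives

$$\mathbb E\langle x^i_{t_1},x^j_{t_1}\rangle=a(u(T_{ij}))=q(T_{ij})+O(n^{-c}).$$

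Consider the chain $x^i_s,\;x^i_{t_1},\;x^j_{t_1},\;x^j_t$. These four configurations are regular functions of one Brownian motion of dimension $2N$, and their deficits are at most $Kn^{-1/7}$.

Let $\varepsilon=Kn^{-c}\ln(2+t_2)$. By Theorem 1, the three consecutive overlaps in the chain equal $q(T(s))$, $q(T_{ij})$ and $q(T(t))$, up to $O(\varepsilon)$.

Write $Q=\mathbb E\langle x^i_s,x^j_t\rangle$. Two applications of Proposition 1 show that $|Q|$ is at least the minimum of these three values, up to $O(\varepsilon)$. The same proposition gives $|Q|\le\min\{q(T(s)),q(T(t))\}+O(\varepsilon)$.

Applied to the chain $x^i_{t_1},\,x^i_s,\,x^j_t,\,x^j_{t_1}$, it gives

$$q(T_{ij})\ge\min\{q(T(s)),\,|Q|,\,q(T(t))\}-O(\varepsilon).$$

The last two bounds imply $|Q|\le q(T_{ij})+O(\varepsilon)$. So $|Q|$ has the value stated in (4).

It remains to fix the sign when this value exceeds the error. Move $s$ and $t$ continuously to $t_1$. The value can only increase along the way, so $Q$ never vanishes, and it is non-negative at $s=t=t_1$. Concentration gives (4). ∎

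## 4. Conclusion

The picture of valleys that subdivide on cooling and merge on heating was proposed to summarize experiments. In the model studied here it follows from the equation of motion. The tree branches at every temperature below $T_g$, its overlaps are given by the order parameter at the branching temperature, and a reheated sample retraces its own branch.

Three ingredients produce this behaviour. Marginal stability keeps the system close to the energy $\mathcal E(q)$. Multispin couplings make the soft directions of distant states different, which forces ultrametricity; for pair couplings alone $\rho\equiv1$ and this step fails. Ultrametricity then makes the drift logarithmic in time.

The results have definite limits. They concern configurations and overlaps, and we have not computed the a.c. susceptibility. Theorem 2 establishes the subdivision of the valleys, but does not locate in time the noise that selects a sub-valley. Accordingly, we have not shown that an intermediate heating erases the deeper memories, which would make the lower bound in (3) an equality for every protocol. The estimate (5) is a lower bound on the barriers, and does not reproduce the power law fitted in [hammann92].

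The main open question concerns the number of spins per site. Large $n$ limits the entropy that the system can gain by wandering among valleys. For $n=1$, and in three dimensions, does the tree survive for arbitrarily long times, or only within a window like the one found here?
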